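\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ot}{\mathrm{ot}}

\begin{document}
\title[Circle actions with non-unimodal Betti numbers]
{Hamiltonian circle actions with hard Lefschetz fixed components and non-unimodal Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a closed symplectic manifold with a Hamiltonian $S^1$-action. Tolman asked whether the Betti numbers of $M$ are unimodal when the fixed points are isolated. We consider the extension of this question in which the fixed components are only required to have the hard Lefschetz property, and we answer it negatively. For every $i\geq 4$ we construct a simply connected semifree example of dimension $2i+4$ such that all fixed components and all regular reduced spaces are hard Lefschetz, while $b_i(M)>b_{i+2}(M)$. In particular, the inequality $b_4\leq b_6$ fails in dimension twelve, which is the lowest dimension in which Tolman's question is open.
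\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n},\omega)$ be a closed symplectic manifold. We call $M$ \textit{hard Lefschetz} if multiplication by $[\omega]^{n-j}$ maps $H^j(M)$ isomorphically onto $H^{2n-j}(M)$ for every $j<n$. K\"ahler manifolds have this property. It implies that the Betti numbers are \textit{unimodal}, i.e., that $b_i(M)\leq b_{i+2}(M)$ whenever $i+2\leq n$.

When $M$ carries a Hamiltonian $S^1$-action, much of its topology is determined by the fixed point set, and one may hope that these two properties pass from the fixed components to $M$. For actions with isolated fixed points, Karshon asked whether $M$ is hard Lefschetz, and Tolman asked whether its Betti numbers are at least unimodal \cite[Problems 4.2 and 4.3]{BIRS}. The following theorem is due to Cho and Kim in dimension eight and to Cho in dimension ten.

\begin{theorem}\cite{CK,C2}
A closed Hamiltonian $S^1$-manifold of dimension at most ten with isolated fixed points has unimodal Betti numbers.
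\end{theorem}

In dimension twelve it is known that $b_2\leq b_4$, and the inequality $b_4\leq b_6$ is open \cite{C2}. Unimodality has also been studied for fixed components of positive dimension. For example, Lindsay proved it for the even Betti numbers in dimension twelve, assuming that $b_2=1$ and that no fixed component has dimension four or eight (see \cite[Section~1]{C2}). Li and Ren \cite{LR} obtained related inequalities from the signature. The odd Betti numbers are treated in \cite{Lind}.

The hard Lefschetz property itself does not behave well in this generality. Lin \cite{Lin} showed that it need not descend to reduced spaces. Cho \cite{C1} found six-dimensional Hamiltonian $S^1$-manifolds which are not hard Lefschetz although their fixed components and reduced spaces are. But his manifolds are diffeomorphic to K\"ahler manifolds, so their Betti numbers are unimodal. This leaves the following extension of Tolman's question.

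\begin{question}\label{question}
Suppose that every fixed component of a Hamiltonian $S^1$-action on a closed symplectic manifold $M$ is hard Lefschetz. Are the Betti numbers of $M$ unimodal?
\end{question}

In this paper we show that the answer is negative, for the even and for the odd Betti numbers, even if the reduced spaces are hard Lefschetz as well. Here is our main theorem.

\begin{theorem}\label{main}
For every $i\geq 4$, there is a closed simply connected symplectic manifold $M$ of dimension $2i+4$ with a semifree Hamiltonian $S^1$-action such that
\begin{itemize}
\item[(i)] every fixed component is hard Lefschetz, and the non-extremal ones are K\"ahler,
\item[(ii)] the reduced space at every regular value is hard Lefschetz, and
\item[(iii)] $b_i(M)>b_{i+2}(M)$.
\end{itemize}
Moreover, $b_i(M)-b_{i+2}(M)$ can be made arbitrarily large.
\end{theorem}

Note that $2i+4$ is the smallest dimension in which unimodality includes the inequality $b_i\leq b_{i+2}$. For $i=4$ we get a twelve-dimensional manifold whose even Betti numbers are
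\[1,\ 24,\ 44,\ 42,\ 44,\ 24,\ 1.\]
So Tolman's question cannot be answered by an argument which uses only the hard Lefschetz property of the fixed components and of the reduced spaces. Our fixed components have positive dimension, and we do not decide the questions of Karshon and Tolman for isolated fixed points.

To prove Theorem~\ref{main}, we first construct a symplectic manifold $W$ with many cohomology classes annihilated by $[\omega]$ and few other classes below the middle degree. It comes from a projective manifold in which some Stein domains are replaced by other Liouville fillings. These fillings contain products of the domains with disconnected boundary found by McDuff \cite{M2} and Geiges \cite{Ge}. To match the boundaries we use the trick by which Conway and Etnyre \cite{CoE} and Lazarev \cite{La} construct symplectic caps. Then we blow up $W\times S^2$ near both poles. Cavalcanti \cite{Ca} observed that blowing up can restore the hard Lefschetz property. We show that this can be achieved in all reduced spaces at once, along submanifolds whose dimension is too small to restore unimodality in the total space.

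In Section~\ref{background} we collect the known results that we use. In Section~\ref{liouville} we construct the fillings, and in Section~\ref{closed} we construct $W$. In Section~\ref{blowup} we give a criterion for a blow-up to be hard Lefschetz. In Section~\ref{proof} we prove Theorem~\ref{main} and compute two examples.

\begin{remark}
Homology and cohomology have real coefficients unless we say otherwise. The circle is $\R/\Z$, so the moment image of a rotating sphere has length equal to its area. A map is \textit{$m$-connected} if it is bijective on $\pi_j$ for $j<m$ and surjective on $\pi_m$.
\end{remark}

\section{Background}\label{background}

Let $(W^{2n},\omega)$ be a closed symplectic manifold. For $j<n$, the \textit{Lefschetz form} on $H^j(W)$ is
\[Q^W_j(\alpha,\alpha')=\int_W\alpha\,\alpha'\,[\omega]^{n-j}.\]
By Poincar\'e duality, $W$ is hard Lefschetz if and only if all these forms are non-degenerate.

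\begin{definition}
A \textit{Lefschetz splitting} of $W$ consists of decompositions $H^j(W)=R^j\oplus K^j$ for $j<n$ such that $[\omega]\cdot K^j=0$ and $Q^W_j$ is non-degenerate on $R^j$.
\end{definition}

Let $S\subset W$ be a closed symplectic submanifold of codimension $2c\geq4$. Scalar multiplication in the normal bundle gives a Hamiltonian circle action on a neighborhood of $S$, with a moment map $\rho\geq 0$ vanishing exactly on $S$. For small $\epsilon>0$, the \textit{blow-up} $X$ of size $\epsilon$ is obtained by removing $\{\rho<\epsilon\}$ and collapsing the orbits in $\{\rho=\epsilon\}$. See \cite{M1} and \cite{Le}. Let $\iota:E\to X$ be the exceptional divisor, $\pi:E\to S$ the projection, and $y$ the negative of the Poincar\'e dual of $E$. For $\beta\in H^*(S)$ and $a\geq1$, we write $\beta y^a$ for $-\iota_*(\pi^*\beta\cdot\iota^*y^{a-1})$. These classes multiply as the notation indicates. The symplectic class of $X$ is $[\omega]+\epsilon y$, and
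\begin{equation}\label{additive}
H^j(X)=H^j(W)\oplus\bigoplus_{a=1}^{c-1}H^{j-2a}(S)\,y^a.
\end{equation}
Integration over the fibers of $\pi$ gives
\begin{equation}\label{segre}
\int_X\beta y^a=-\int_S\beta\,\sigma_{a-c},
\end{equation}
where $\sigma_l\in H^{2l}(S)$ depends only on the normal bundle, $\sigma_0=1$, and $\sigma_l=0$ for $l<0$.

We need two existence theorems for symplectic submanifolds. The first one is Gromov's $h$-principle. Its formal hypotheses hold automatically in the stated range, by general position and the connectivity of the real and complex Stiefel manifolds.

\begin{theorem}\cite[Section~12.1]{EM}\label{gromov}
Let $(Z,\omega_Z)$ and $(W,\omega)$ be closed symplectic manifolds, and suppose that $0<2\dim S<\dim W$ for every component $S$ of $Z$. Then every map $f:Z\to W$ with $f^*[\omega]=[\omega_Z]$ is homotopic to an embedding which pulls $\omega$ back to $\omega_Z$.
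\end{theorem}

\begin{theorem}\cite{D}\label{donaldson}
Let $A$ be a closed symplectic manifold of dimension $2r$ whose symplectic class is a multiple of an integral class. For $1\leq n\leq r$, there is a closed symplectic submanifold of dimension $2n$ whose inclusion in $A$ is $n$-connected.
\end{theorem}

A \textit{Liouville domain} is a compact exact symplectic manifold $(V,d\lambda)$ whose Liouville vector field points outward along the boundary. Then $\lambda$ is a contact form on $\partial V$. Stein domains are Liouville domains, and so are products of Liouville domains after rounding the corners. The following theorem is due to Eliashberg.

\begin{theorem}\cite[Chapter~13]{CE}\label{weinstein}
Let $C$ be an almost complex cobordism of dimension $2r\geq6$ built from handles of index at most $r$. Suppose that its negative boundary, possibly empty, has a contact structure inducing the almost complex structure there. Then $C$ has a Weinstein structure with this negative contact boundary, in the given homotopy class of almost complex structures. Moreover, every Weinstein domain can be deformed to a Stein domain.
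\end{theorem}

Finally, let $\mathrm{OB}(\tau^m)$ denote the contact open book with page $D^*S^{r-1}$ whose monodromy is the $m$-th power of the Dehn twist. Legendrian surgery along the zero section of a page changes $m$ to $m+1$, and $\mathrm{OB}(\tau)$ is the standard contact sphere \cite{vK}. The manifold $S_{\ot}=\mathrm{OB}(\tau^{-1})$ is also diffeomorphic to $S^{2r-1}$.

\begin{theorem}\cite{CMP,BEM}\label{overtwisted}
For $r\geq3$, the contact sphere $S_{\ot}$ is overtwisted. Two overtwisted contact structures on a closed connected manifold are isotopic if they are homotopic as almost contact structures.
\end{theorem}

\section{Liouville Domains}\label{liouville}

From now on we fix an integer $k\geq2$, which will be $i-2$, and we put
\[n=k+3,\qquad r=\begin{cases}5&\text{if }k=2,\\ 2k&\text{if }k\geq3.\end{cases}\]
Note that $n\leq r$, with equality for $k=2,3$.

We recall two Liouville domains with disconnected boundary. See \cite{M2}, \cite{Ge} and \cite{MNW}. The Brieskorn manifold $L=\Sigma(2,3,7)$ is an integral homology sphere, and it is a quotient of the universal cover of $SL(2,\R)$ by a lattice \cite{Mi}. Hence it has a coframe $\alpha,\beta,\gamma$ with $d\alpha=\beta\wedge\gamma$ and $d\beta=\alpha\wedge\gamma$. The form $e^s\alpha+e^{-s}\beta$ makes
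\[\Theta=L\times[-1,1]\]
a Liouville domain. Its complex tangent bundle is trivial because $H^2(L,\Z)=0$.

Next, embed the ring of integers of a totally real cubic field as a lattice $\mathcal O\subset\R^3$. The group $\Gamma\cong\Z^2$ of totally positive units acts on $\R^3/\mathcal O$ by diagonal matrices of determinant one. The induced action on $T^*(\R^3/\mathcal O)$ preserves $\sum p_l\,d\theta_l$ and the function $s=p_1p_2p_3$. By Dirichlet's unit theorem,
\[\Theta'=\{p_1>0,\ p_2>0,\ |s|\leq1\}/\Gamma\]
is a compact manifold. It is a Liouville domain diffeomorphic to $L'\times[-1,1]$, where $L'$ is a $T^3$-bundle over $T^2$. Its tangent bundle is the complexification of a sum of three oriented real line bundles, so it is trivial. The group $\Gamma$ acts on $H^1(T^3)$ and $H^2(T^3)$ by sums of non-trivial characters. Therefore $H^j(L')=H^j(T^2)$ for $j\leq2$.

Let $V=\Theta^k$ if $k\geq3$, and let $V=\Theta\times\Theta'$ if $k=2$. This is a Liouville domain of dimension $2r$ with trivial complex tangent bundle. It is diffeomorphic to $L^k\times D^k$ or to $L\times L'\times D^2$. So its boundary is connected, and the only non-zero groups $H^j(V,\partial V)$ with $j<n$ are
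\begin{equation}\label{relative}
\begin{array}{ll}
H^k(V,\partial V)=\R&\text{if }k\geq3,\\[0.3em]
H^2(V,\partial V)=\R,\quad H^3(V,\partial V)=\R^2,\quad H^4(V,\partial V)=\R&\text{if }k=2.
\end{array}
\end{equation}

\begin{proposition}\label{fillings}
There are a simply connected Liouville domain $\widehat V$, obtained from $V$ by attaching handles of index at most $r$, and a Stein domain $U$ whose boundary is contactomorphic to $\partial\widehat V$, with the following properties.
\begin{itemize}
\item[(i)] The complex tangent bundle of $U$ is trivial.
\item[(ii)] The manifold $U$ consists of one $0$-handle, one $3$-handle if $k=2$, and some $r$-handles. The intersection form on $H_r(U)$ is non-degenerate.
\item[(iii)] If $k=2$, the coboundary map $H^3(\partial\widehat V)\to H^4(\widehat V,\partial\widehat V)$ is an isomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
The first two steps are surgery arguments of the kind used in \cite{BCS}. The third follows \cite{CoE} and \cite{La}, with the addition that we keep track of the tangent bundle.

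\medskip\noindent\textbf{STEP 1: Framed surgery.}
Fix a complex frame of $TV$. We define a space $B$ and a map $f:\partial V\to B$. If $k\geq3$, then $B$ is a point. If $k=2$, then $B=S^3$, and $f$ is the projection $L\times L'\times S^1\to T^2\times S^1$, followed by a map of degree one to $S^3$ and a self-map of $S^3$ of degree two. In both cases $(\partial V,f)$ is null-bordant as a stably framed manifold over $B$. Indeed, for $k=2$ its class lies in $\Omega_9^{\mathrm{fr}}(S^3)=\pi^s_9\oplus\pi_6^s$. The first component vanishes since $\partial V$ bounds $V$, and the second is twice an element of $\pi_6^s=\Z_2$.

By surgery below the middle dimension \cite[Chapter~1]{W}, we can attach handles of index at most $r-1$ to $V$, extending the stable framing and $f$ over them, so that the boundary $P$ of the resulting manifold $V_0$ has an $(r-1)$-connected map to $B$. The trace of these surgeries is simply connected and $\pi_1(\partial V)\to\pi_1(V)$ is onto. Hence $V_0$ is simply connected.

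Choose a stably framed null-bordism $U_0\to B$ of $P\to B$, and make it $r$-connected by surgery in the interior. Then the pair $(U_0,P)$ is $(r-1)$-connected. So the integral homology of $U_0$ agrees with that of $B$ below degree $r$, is free in degree $r$, and vanishes above degree $r$. By Smale's theorem \cite{Sm}, $U_0$ has a handle decomposition as in~(ii).

\medskip\noindent\textbf{STEP 2: The almost contact structures.}
The closed manifold $V_0\cup_P-U_0$ is stably parallelizable, so $\chi(V_0)\equiv\chi(U_0)\pmod2$. Boundary connected sum with a punctured $S^r\times S^r$ adds two $r$-handles, does not change the stably framed boundary, and changes $\chi$ by $2(-1)^r$. Doing this repeatedly on one of the two sides, we may assume that
\begin{equation}\label{euler}
\chi(V_0)=\chi(U_0).
\end{equation}

Since $SO/SO(2r)$ is $(2r-1)$-connected, the stable framings come from frames of $TV_0$ and $TU_0$, the former extending the given frame of $TV$. They restrict to two stably homotopic frames of $TP\oplus\R$. Up to homotopy, these frames differ only over a disc, by $m$ times the clutching function of $TS^{2r}$ for some $m\in\Z$. The degrees of the outward normal vector with respect to the two frames then differ by $\pm2m$. By the Poincar\'e--Hopf theorem these degrees are $\chi(V_0)$ and $\chi(U_0)$. Hence $m=0$ by \eqref{euler}.

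The frames define almost complex structures. By Theorem~\ref{weinstein}, the Liouville structure of $V$ extends to $V_0$, and $U_0$ becomes a Weinstein domain with trivial complex tangent bundle. We have just shown that the contact structures $\xi_V$ and $\xi_U$ induced on $P$ are homotopic as almost contact structures.

\medskip\noindent\textbf{STEP 3: A common contact boundary.}
By Theorem~\ref{overtwisted}, we may identify $(P,\xi_V)\#S_{\ot}$ and $(P,\xi_U)\#S_{\ot}$. Call this contact manifold $P_{\ot}$. The zero sections of two pages of $S_{\ot}$ form a Legendrian link, and surgery along it gives the standard sphere. So $P_{\ot}$ contains Legendrian links $\Lambda_V$ and $\Lambda_U$ along which surgery gives $(P,\xi_V)$ and $(P,\xi_U)$ respectively. Since $2(r-1)<2r-1$, we may assume that they are disjoint. Let $V_1$ be $V_0$ with Weinstein handles attached along $\Lambda_U$, and let $U_1$ be $U_0$ with Weinstein handles attached along $\Lambda_V$. Both boundaries are the result of surgery on $P_{\ot}$ along $\Lambda_V\cup\Lambda_U$.

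We claim that $TU_1$ is trivial. The trace of the two surgeries on $S_{\ot}$ deformation retracts onto $\mathrm{OB}(\mathrm{id})=\partial(D^*S^{r-1}\times D^2)$ with two Lagrangian discs attached along parallel copies of the zero section. These discs are the cocore of the first handle and the core of the second. Along the zero section, the standard frame of $T(D^*S^{r-1}\times D^2)$ is the complexification of the standard frame of $TS^{r-1}\oplus\R$, so it extends over both discs. Thus the trace has trivial complex tangent bundle.

Now each of $\Lambda_V$ and $\Lambda_U$ lies in a smooth ball of $P_{\ot}$, namely the corresponding summand, and over a ball any two complex frames are homotopic. Hence any complex frame over $P_{\ot}$ minus a point extends over all four handles. Take the frame induced by that of $U_0$. After surgery along $\Lambda_U$ it agrees with the frame of $U_0$ outside a ball of $\partial U_0$, and so the two are homotopic along $\Lambda_V$. Therefore the frame of $U_0$ extends over $U_1$.

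\medskip\noindent\textbf{STEP 4: The intersection form.}
Isotope the $r$-handles of $U_1$ smoothly so that they are attached simultaneously. Since there is no $(r-1)$-handle, they give a basis of $H_r(U_1)$. Attach a new $r$-handle along the belt sphere of each of them, with the framing given by the cocore. The old cocores and the new cores form disjoint spheres with trivial normal bundles. The ambient tangent bundle is trivial over these spheres, so the frame extends. The new intersection matrix has the form
\[\begin{pmatrix}*&I\\ \pm I&0\end{pmatrix},\]
which is invertible. By Theorem~\ref{weinstein}, the new handles form a Weinstein cobordism. We attach it to both $V_1$ and $U_1$ to get $\widehat V$ and $U$, and we deform $U$ to a Stein domain. This proves (i) and~(ii).

Finally assume $k=2$, and let $C$ be the closure of $\widehat V\setminus V$. Both $C$ and $U$ are built on $\partial\widehat V$ from handles of index at least five. Hence
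\[H^3(C)\cong H^3(\partial\widehat V)\cong H^3(U)=\R.\]
Let $x\in H^3(\partial V)$ be the pull-back by $f$ of the generator of $H^3(S^3)$. It is a non-zero class in $H^2(L\times L')\otimes H^1(S^1)$, so it does not extend over $V$. It does extend over $C$, because $f$ extends over the handles of Step~1 and all later handles have index five. This extension generates $H^3(C)$. Therefore no non-zero class in $H^3(\partial\widehat V)$ extends over $\widehat V$. Since $H^4(\widehat V,\partial\widehat V)\cong H_6(\widehat V)=H_6(V)=\R$, we get~(iii).
\end{proof}

\section{Construction of manifolds with a Lefschetz splitting}\label{closed}

We fix a positive integer $N$. If $k$ is odd we require $N$ to be even, and if $k=2$ we require $N=(e-1)(e-2)$ for some integer $e\geq4$. Put $d=\max(2,\lceil k/2\rceil)$, so that $2d<n$. The aim of this section is to prove the following.

\begin{theorem}\label{W}
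There is a closed simply connected symplectic manifold $(W^{2n},\omega)$ with a Lefschetz splitting as follows.
\begin{itemize}
\item[(i)] If $k\geq3$, then $R^j$ is spanned by $[\omega]^{j/2}$ for even $j$ and vanishes for odd $j$. Moreover $\dim K^k=N$, and $K^j=0$ for $j\neq k$.
\item[(ii)] If $k=2$, then for $j=0,\dots,4$ the dimensions of $R^j$ are $1,0,3,0,5$ and those of $K^j$ are $0,0,N,2N,0$.
\item[(iii)] In both cases there is a map $g:\CP^d\to W$ such that $g^*[\omega]$ is a positive multiple of the hyperplane class and $g^*K^j=0$ for all $j$.
\end{itemize}
\end{theorem}

We first embed $N$ copies of $U$ in a projective manifold with little cohomology. For $k=2$, we want this manifold to have classes of degree three which will cancel the group $H^4(V,\partial V)$ in \eqref{relative}. For this purpose we use a simply connected projective manifold $T$ and the complement $T^\circ$ of a very ample divisor in it. If $k\geq3$, both are a point.

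If $k=2$, let $p(x_1,x_2)=x_1^e+x_2^e-1$, and let $T$ be the blow-up of $\CP^3$ along the closure of the plane curve $\{u=p=0\}\subset\C^3$. This curve has genus $N/2$. Hence
\begin{equation}\label{T}
b_1(T)=0,\qquad b_2(T)=b_4(T)=2,\qquad b_3(T)=N.
\end{equation}
Let $D_1$ and $D_2$ be the proper transforms of the plane $u=0$ and of the plane at infinity. The divisor $D_1+eD_2$ is very ample, and its complement is
\[T^\circ=\{uv=p(x_1,x_2)\}\subset\C^4.\]
The fundamental group of $T^\circ$ is generated by a loop around the smooth divisor $u=0$, so it is trivial. Since $D_1\cup D_2$ consists of two rational surfaces meeting along a line, we have $H_3(T,T^\circ)\cong H^3(D_1\cup D_2)=0$. So by the Hurewicz theorem there are maps $s_1,\dots,s_N:S^3\to T^\circ$ representing a basis of $H_3(T)$. Finally, $T^\circ$ has the density property \cite{KK}, so it is an Oka manifold. That is, every map from a Stein manifold to $T^\circ$ is homotopic to a holomorphic map \cite[Chapter~5]{Fo}.

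Let $\mathcal U$ be the disjoint union of $N$ copies of $U$. The next lemma is a version of the embedding theorem of Lisca and Mati\'c \cite{LM}.

\begin{lemma}\label{embedding}
For some large $m$, there is a smooth complete intersection $Y\subset T\times\CP^m$ of very ample divisors, with $\dim_\C Y=r$, and a K\"ahler form on $Y$ for which $Y$ contains a Liouville deformation of $\mathcal U$. If $k=2$, we may assume that $H^3(Y)\to H^3(\mathcal U)$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $\mathcal U=\{\phi\leq0\}$, where $\phi$ is an exhausting strictly plurisubharmonic function on a Stein manifold $\mathcal S$ which deformation retracts onto $\mathcal U$. If $k=2$, then $U$ has the homotopy type of $S^3$ with $5$-cells attached. Since $\pi_4(S^3)=\Z_2$, it has a map to $S^3$ of degree two on $H_3$. Compose this map with $s_l$ on the $l$-th copy, and deform the result to a holomorphic map $\mathcal S\to T^\circ$. If $k\geq3$, take the constant map. Together with a proper holomorphic embedding in $\C^m$, this makes $\mathcal S$ a closed submanifold of the affine manifold $T^\circ\times\C^m$.

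Both manifolds have stably trivial tangent bundles. So for large $m$ the normal bundle of $\mathcal S$ is topologically trivial, and hence holomorphically trivial by the Oka--Grauert principle. By Cartan's Theorem~B, there are holomorphic functions $F_1,\dots,F_q$ on $T^\circ\times\C^m$ which vanish on $\mathcal S$ and whose differentials frame its conormal bundle.

Let $\psi$ be an exhausting potential on $T^\circ\times\C^m$ for a Fubini--Study form on $T\times\CP^m$. Choose $b>1+\max_{\mathcal U}\psi$, and then $\eta>0$ such that $|\eta\phi|<1/2$ on the compact set $\mathcal S\cap\{\psi\leq b+2\}$. On this set, a regularized maximum of $\psi$ and $b+\eta\phi$ is strictly plurisubharmonic. It equals $b+\eta\phi$ near $\mathcal U$, and it equals $\psi$ where $\psi\geq b+1$. So it is of the form $\psi+\kappa$, where $\kappa$ has compact support in $\mathcal S$. Extend $\kappa$ to a smooth function supported in a thin neighborhood of this support, in which $(F_1,\dots,F_q)$ is a submersion vanishing only on $\mathcal S$.

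Approximate the $F_l$ by regular functions, uniformly on a large compact set, and regard these as sections of a very ample line bundle on $T\times\CP^m$. After a small generic perturbation they cut out a smooth complete intersection $Y$, by Bertini's theorem. Near the support of $\kappa$, the manifold $Y$ is $C^\infty$-close to $\mathcal S$. Therefore $dd^c(\psi+\kappa)$ extends to a K\"ahler form on $Y$. Near $\mathcal U$, the subset $\{\psi+\kappa\leq b\}$ of $Y$ is a Liouville domain close to $(\mathcal U,-\eta\,d^c\phi)$. The last statement follows from the choice of the $s_l$ and the Lefschetz hyperplane theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W}]
Let $\Omega=Y\setminus\operatorname{int}\mathcal U$, and let $\mathcal V$ be the disjoint union of $N$ copies of $\widehat V$. By Gray's theorem, $\partial\mathcal U$ and $\partial\mathcal V$ are contactomorphic. After multiplying the Liouville form of $\mathcal V$ by a small constant and attaching a piece of the symplectization, the two contact forms agree. So we obtain a closed symplectic manifold
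\[A=\Omega\cup\mathcal V\]
of dimension $2r$. The inclusion $Y\to T\times\CP^m$ is $r$-connected by the Lefschetz theorem. The inclusion $\Omega\to Y$ is $(r-1)$-connected, since $\mathcal U$ has handles of index at most $r$. Hence $\Omega$ is simply connected, and so is $A$.

We compute $H^j(A)$ for $j<n$. The group $H^j(Y,\Omega)\cong H_{2r-j}(\mathcal U)$ vanishes for $j<r$. For $j=r$ it injects into $H^r(Y)$, since the intersection form of $U$ is non-degenerate. Therefore
\begin{equation}\label{omega}
H^j(\Omega)=H^j(Y)=H^j(T\times\CP^m)\qquad(j<r).
\end{equation}
Handles of index at most $r$ do not change homology above degree $r$. So for $j<r$ we also have
\[H^j(A,\Omega)\cong H_{2r-j}(\mathcal V)\cong H^j(V,\partial V)^{\oplus N}.\]
Consider the exact sequence
\begin{equation}\label{sequence}
H^{j-1}(\Omega)\to H^j(A,\Omega)\to H^j(A)\to H^j(\Omega)\to H^{j+1}(A,\Omega),
\end{equation}
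and let $K^j$ be the image of $H^j(A,\Omega)$ in $H^j(A)$. The ring $H^*(A)$ acts on $H^*(A,\Omega)=H^*(\mathcal V,\partial\mathcal V)$ through $H^*(\mathcal V)$, and the symplectic form is exact on $\mathcal V$. Hence $[\omega]\cdot K^j=0$.

Put $R^0=\R$, and $R^j=0$ for odd $j$. For even $j$ with $0<j<n$ we have $H^j(\mathcal U)=0$. So we can lift $H^j(Y)$ linearly to
\[H^j(Y,\mathcal U)=H^j(\Omega,\partial\Omega)=H^j(A,\mathcal V),\]
and we let $R^j$ be the image of this lift in $H^j(A)$. It restricts isomorphically onto $H^j(\Omega)$. The symplectic form on $\Omega$ and the contact form on $\partial\Omega$ define a class in $H^2(\Omega,\partial\Omega)$ which maps to the symplectic classes of both $Y$ and $A$. For $k\geq3$ we take the powers of this class as our lifts.

If $k\geq3$, then \eqref{relative}, \eqref{omega} and \eqref{sequence} show that $H^j(A)=R^j\oplus K^j$ for $j<n$, with summands as in~(i). In particular $b_2(A)=1$, so Theorem~\ref{donaldson} gives a symplectic submanifold $W^{2n}\subset A$ with $n$-connected inclusion. It inherits these decompositions, and $Q_j^W$ is non-degenerate on $R^j$ because $[\omega]^n\neq0$.

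If $k=2$, put $W=A$. The map $H^3(\Omega)\to H^4(A,\Omega)$ is the composition of the restriction to $\partial\mathcal U=\partial\mathcal V$ with the coboundary map of $(\mathcal V,\partial\mathcal V)$. It is an isomorphism by Lemma~\ref{embedding} and Proposition~\ref{fillings}. So \eqref{sequence} gives $H^3(A)=K^3$ and $K^4=0$, and the dimensions in~(ii) follow from \eqref{relative}, \eqref{T} and \eqref{omega}. For even $j$, the form $Q_j^W$ on $R^j$ coincides with $Q_j^Y$, since both are computed in $H^*(\Omega,\partial\Omega)$. It is non-degenerate because $Y$ is K\"ahler.

It remains to prove (iii). Since $2d<n\leq r$, a linear map $\CP^d\to\{pt\}\times\CP^m$ can be deformed into $Y$ and then into $\Omega$. As a map to $A$ it pulls $K^j$ back to zero, and it can be deformed into $W$.
\end{proof}

\section{Blow-ups and the hard Lefschetz property}\label{blowup}

In this section, $(W^{2n},\omega)$ is any closed symplectic manifold with a Lefschetz splitting. Let $Z$ be a closed K\"ahler manifold, possibly with components of different dimensions. Suppose that we are given two homotopic symplectic embeddings of $Z$ in $W$ with disjoint images $Z_0$ and $Z_1$ of codimension at least four. We denote by $W(\epsilon_0,\epsilon_1)$ the blow-up of $W$ along $Z_0$ and $Z_1$ with sizes $\epsilon_0$ and $\epsilon_1$. Size zero means that the submanifold is not blown up.

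\begin{proposition}\label{repair}
Assume that for each $j<n$ with $K^j\neq0$, there is a union $Z(j)$ of components of $Z$, all of the same codimension $2c>j$, such that $K^j$ restricts isomorphically onto $H^j(Z(j))$ and restricts to zero on the other components. Then $W(\epsilon_0,\epsilon_1)$ is hard Lefschetz for all sufficiently small $\epsilon_0,\epsilon_1\geq0$ with $(\epsilon_0,\epsilon_1)\neq(0,0)$.
\end{proposition}

\begin{proof}
Fix $j<n$ and put $X=W(\epsilon_0,\epsilon_1)$. Let $S$ run over the components which are blown up, and let $2c_S$, $\epsilon_S$ and $y_S$ be the corresponding codimension, size and class. The product $S\times\CP^{c_S}$ is a K\"ahler manifold of complex dimension $n$ with K\"ahler class $[\omega]+h$, where $h$ is the hyperplane class. Let $B_S$ be its Lefschetz form in degree $j$. Using \eqref{additive}, define $\Phi_S:H^j(X)\to H^j(S\times\CP^{c_S})$ by
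\[\Phi_S(\gamma)=\epsilon_S^{c_S/2}\,\gamma|_S\quad(\gamma\in H^j(W)),\qquad
\Phi_S(\beta y_S^a)=\epsilon_S^{c_S/2-a}\,\beta h^a,\]
and by zero on the summands belonging to other components. Let $u,u'\in H^j(X)$ have components $\gamma,\gamma'$ in $H^j(W)$. We claim that
\begin{equation}\label{comparison}
Q_j^X(u,u')=Q_j^W(\gamma,\gamma')-\sum_S\bigl(B_S+O(\epsilon_S)\bigr)(\Phi_Su,\Phi_Su').
\end{equation}
To see this, expand the left-hand side, noting that $y_Sy_{S'}=0$ for $S\neq S'$. Consider the terms involving $y_S$ which come from a summand $\beta y_S^a$ of $u$ and a summand $\beta'y_S^{a'}$ of $u'$. Here we allow $a=0$ with $\beta=\gamma|_S$, and likewise for $a'$. By \eqref{segre}, these terms add up to
\[-\sum_{l}\binom{n-j}{l}\epsilon_S^{\,l}\int_S\beta\beta'[\omega]^{n-j-l}\,\sigma_{a+a'+l-c_S}.\]
Only $l\geq c_S-a-a'$ can contribute, and the term with $l=c_S-a-a'$ equals $-\epsilon_S^{c_S-a-a'}B_S(\beta h^a,\beta'h^{a'})$. This proves \eqref{comparison}.

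Now suppose that $Q_j^X$ is degenerate for a sequence of sizes tending to $(0,0)$. After passing to a subsequence and possibly exchanging $Z_0$ and $Z_1$, we may assume that $\epsilon_0\geq\epsilon_1$, that $\epsilon_1$ is always zero or always positive, and that $\epsilon_1/\epsilon_0$ tends to some $\delta\in[0,1]$. We rescale the summands of $H^j(X)$ by writing
\[u=\varrho+\epsilon_0^{-c/2}\kappa+\sum_{S,a}\epsilon_S^{a-c_S/2}\beta_{S,a}\,y_S^a,\qquad\varrho\in R^j,\ \kappa\in K^j,\]
where $2c$ is the codimension of $Z(j)$. For fixed $\varrho$, $\kappa$ and $\beta_{S,a}$, the class $\Phi_Su$ tends to
\[\kappa|_S+\sum_a\beta_{S,a}h^a\quad\text{if }S\subset Z_0,\qquad\qquad
\delta^{c/2}\kappa|_S+\sum_a\beta_{S,a}h^a\quad\text{if }S\subset Z_1.\]
Also $Q_j^W(\gamma,\gamma')=Q_j^W(\varrho,\varrho')$, since $[\omega]\cdot K^j=0$. So the rescaled forms converge. The limit is the orthogonal sum of the non-degenerate form $Q_j^W|_{R^j}$ and a form in the variables $\kappa$ and $\beta_{S,a}$.

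Let $I_S=\bigoplus_{a=1}^{c_S-1}H^{j-2a}(S)h^a$. Division by $h$ identifies $B_S|_{I_S}$ with the Lefschetz form of $S\times\CP^{c_S-2}$ in degree $j-2$. It is non-degenerate by the hard Lefschetz theorem. If $S$ is a component of $Z(j)$, then $j<2c$ implies
\[H^j(S\times\CP^c)=H^j(S)\oplus I_S.\]
Since $B_S$ is non-degenerate as well, it induces a non-degenerate form on the orthogonal complement of $I_S$, which projects isomorphically onto $H^j(S)$. Let $\overline B$ be the resulting form on $H^j(Z(j))\cong K^j$. It is the same for $Z_0$ and $Z_1$, because the two embeddings are homotopic. After we split off all the $I_S$, the limit form on $K^j$ is therefore $-(1+\delta^c)\overline B$. So the limit is non-degenerate, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $k=i-2$, and let $W$ be as in Theorem~\ref{W}. We write $\Sigma_l$ for the closed surface of genus $l$, and we put
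\[Z=\begin{cases}
N\text{ copies of }\CP^{k/2}&\text{if }k\geq4\text{ is even},\\
\Sigma_{N/2}\times\CP^{(k-1)/2}&\text{if }k\text{ is odd},\\
(\Sigma_N\times\CP^1)\sqcup(N\text{ copies of }\CP^1)&\text{if }k=2.
\end{cases}\]
For $k\geq3$, let $Z(k)=Z$. For $k=2$, let $Z(3)=\Sigma_N\times\CP^1$, and let $Z(2)$ be the union of the spheres. In all cases $b_j(Z(j))=\dim K^j$, and the codimension of $Z(j)$ in a $2n$-manifold is larger than $j$.

\begin{lemma}\label{centers}
For a suitable K\"ahler form on $Z$, there are two homotopic symplectic embeddings of $Z$ in $W$ with disjoint images which satisfy the assumption of Proposition~\ref{repair}.
\end{lemma}

\begin{proof}
Let $j=\max(k,3)$. We first show that there are maps $S^j\to W$ whose classes give a basis of the dual space of $K^j$. For $j=3$ this holds because the Hurewicz map is onto in degree three. For $j=k\geq4$, consider the circle bundle over $W$ whose Euler class generates $H^2(W,\Z)\cong\Z$. Its total space is simply connected. By the Gysin sequence, its cohomology vanishes in degrees $1,\dots,k-1$, and $K^k$ pulls back isomorphically onto its cohomology in degree $k$. So the claim follows from the rational Hurewicz theorem.

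Each component $S$ of $Z(j)$ has dimension $2d$, which is $j$ or $j+1$. The group $H^j(S)$ has a basis of classes pulled back from $S^j$. Indeed, for even $j$ we use a map of degree one, and for odd $j$ we project to $S^1\times\CP^{d-1}$ and then use a map of degree one. Together with an integral K\"ahler class, these maps define a map
\[S\to\CP^\infty\times(S^j)^{b_j(S)}.\]
By cellular approximation we may deform it into the $2d$-skeleton, which is
\[\CP^d\vee S^j\vee\dots\vee S^j.\]
Map this wedge to $W$ by the map $g$ of Theorem~\ref{W} and by the spheres chosen above, using each of these spheres exactly once as $S$ varies. The resulting map $Z(j)\to W$ pulls $[\omega]$ back to a K\"ahler class, and it pulls $K^j$ back isomorphically onto $H^j(Z(j))$. If $k=2$, it pulls $K^2$ back to zero.

If $k=2$, we also need to map $Z(2)$. The classes of positive area span $H_2(W)$, and all integral classes are spherical. So we can choose $N$ spheres of positive area giving a basis of the dual space of $K^2$. The space $K^3$ restricts to zero on them for degree reasons.

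We have constructed a map $f:Z\to W$ with the required restrictions, and $f^*[\omega]$ is represented by a K\"ahler form. Since $2d<n$, we can apply Theorem~\ref{gromov} to $f\sqcup f:Z\sqcup Z\to W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_0$ and $Z_1$ be the images of the embeddings in Lemma~\ref{centers}. Let $\rho_0$ and $\rho_1$ be the moment maps of Section~\ref{background} on disjoint neighborhoods of them. Choose $\epsilon>0$ so small that these neighborhoods contain the ball bundles of size $2\epsilon$, and that Proposition~\ref{repair} applies to all sizes at most $\epsilon$.

Give $S^2$ the area $3\epsilon/2$, and let $S^1$ act on $W\times S^2$ by rotating the second factor, with moment map $\mu:W\times S^2\to[0,3\epsilon/2]$. Let $M$ be the blow-up of size $\epsilon$ along the copy of $Z_0$ in $\mu^{-1}(0)$ and the copy of $Z_1$ in $\mu^{-1}(3\epsilon/2)$. That is, we remove the two sets
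\[\{\rho_0+\mu<\epsilon\}\qquad\text{and}\qquad\{\rho_1+\tfrac{3\epsilon}{2}-\mu<\epsilon\},\]
whose closures are disjoint, and we collapse the orbits generated by these two functions on the boundaries. Then $M$ is a closed simply connected symplectic manifold of dimension $2n+2=2i+4$, and the action and its moment map descend to $M$.

The exceptional divisors are of the form $P(\nu\oplus\C)$, where $\nu$ is the normal bundle of $Z_0$ or $Z_1$ in $W$, and the circle acts on the summand $\C$ with weight $\pm1$. So the action on $M$ is semifree. The fixed point set consists of the two extremal levels, a copy of $Z_1$ at level $\epsilon/2$, and a copy of $Z_0$ at level $\epsilon$. These copies of $Z$ carry their given K\"ahler forms. If $t$ is a regular value or an extremal value, then
\[\mu^{-1}(t)/S^1=W\bigl(\max(\epsilon-t,0),\ \max(t-\tfrac{\epsilon}{2},0)\bigr).\]
The two sizes are at most $\epsilon$ and are never both zero. So (i) and (ii) follow from Proposition~\ref{repair}.

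A component $S$ of $Z$ of codimension $2c_S$ in $W$ has codimension $2c_S+2$ in $W\times S^2$. By \eqref{additive},
\begin{equation}\label{betti}
b_j(M)=b_j(W)+b_{j-2}(W)+2\sum_{S\subset Z}\sum_{a=1}^{c_S}b_{j-2a}(S).
\end{equation}
We have $2c_S>k+2$ for all $S$, and $b_{k+4}(W)=b_{k+2}(W)$ by Poincar\'e duality. Hence
\[b_{k+2}(M)-b_{k+4}(M)=b_k(W)-b_{k+2}(W)-2\,b_{k+2}(Z).\]
If $k\geq3$, then $\dim Z\leq k+1$ and the right-hand side is $N$. If $k=2$, it is $(N+3)-5-2=N-4$, and $N\geq6$. In both cases it is positive, and it tends to infinity with $N$.
\end{proof}

We finish with the two smallest examples for the even Betti numbers. Both are computed from \eqref{betti}.

\begin{example}
Let $k=2$ and $e=4$, so that $N=6$. The even Betti numbers of $W^{10}$ are $1,9,5,5,9,1$. The fixed point set of $M^{12}$ consists of two hard Lefschetz manifolds of dimension ten, two copies of $\Sigma_6\times\CP^1$, and twelve spheres. We have
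\[(b_0,b_2,\dots,b_{12})(M)=(1,24,44,42,44,24,1).\]
\end{example}

\begin{example}
Let $k=4$ and $N=1$. The even Betti numbers of $W^{14}$ are $1,1,2,1,1,2,1,1$. The fixed point set of $M^{16}$ consists of two hard Lefschetz manifolds of dimension fourteen and two copies of $\CP^2$. We have
\[(b_0,b_2,\dots,b_{16})(M)=(1,4,7,9,8,9,7,4,1).\]
\end{example}

\end{document}
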